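\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand\gf{{\mathcal G}}
\newcommand\prim{{\mathcal P}}
\newcommand\SC{{\mathcal O}}

\begin{document}
\title[First Returns, and the Spectral Radius]{First Returns to an Edge,
  and the Spectral Radius of Vertex-Transitive Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Bartholdi's cactus theorem bounds the Green function and the spectral
  radius of a vertex-transitive graph in terms of its prime circuits.
  As stated the theorem is false, already for the tetrahedron. We prove
  a corrected version by inverting a $2\times2$ matrix and using the
  convexity of $1/x$, with no small cancellation hypothesis and no
  local lemma.

  After one constant is changed, the bound on the spectral radius holds
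  in all transitive graphs, and the coefficient-wise bound holds for
  circuits of even length in edge-transitive graphs. For sparse
  families of circuits the original bound on the spectral radius holds
  unchanged. The estimates for surface groups are recovered.
\end{abstract}
\maketitle

\section{Introduction: Relators}
Consider a group $\Gamma$ with a symmetric generating set $S\not\ni1$
of finite size $d\ge3$, and the operator
$(M\varphi)(\gamma)=\frac1d\sum_{s\in S}\varphi(\gamma s)$ on
$\ell^2(\Gamma)$. The \emph{Green function} $G(t)$ counts by length the
words that represent $1$; its radius of convergence is $1/(d\|M\|)$.
We abbreviate
\[q=d-1,\qquad r=d-2,\qquad t_*=1/\sqrt q.\]
Kesten~\cite{kesten} proved $d\|M\|\ge2\sqrt q$, with equality only for
trees. Paschke~\cite{paschke} found the improvement forced by one
relator, and Bartholdi~\cite{cactus} proposed a bound to which all the
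relators in a family contribute.

\begin{defn}
  A \emph{prime relator} is a non-empty reduced word that represents
  $1$, while none of its proper non-empty subwords does. Let $f(t)$
  count a non-empty set of prime relators by length, and put $c=f/d$.
  For $0<\zeta\le1$, Bartholdi's \emph{cactus series} $g_3$ is given by
  \begin{equation}\tag{$*$}\label{eq:star}
  \begin{gathered}
    h(t)=\frac{2q}{r+d\sqrt{1-4qt^2}},\qquad
    \phi(t)=\frac{1-\sqrt{1-4qt^2}}{2qt},\\
    T=\zeta t\,\frac{1-c}{1-qc},\qquad u=\frac{rc}{1-c},\qquad
    Z=\frac T{1+(1-u)(q+u)T^2},\\
    g_2(t)=\frac{1-(1-u)^2T^2}{1+(1-u)(q+u)T^2}\,h(Z),\qquad
    g_3(t)=h(t)\,g_2(\phi(t)).
  \end{gathered}
  \end{equation}
  Its radius of convergence is denoted $\rho$. The symbol $\succsim$
  compares power series coefficient by coefficient.
\end{defn}

The main theorem of~\cite{cactus} asserts that $G\succsim g_3$ and
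$\|M\|\ge1/(d\rho)$, provided the relators satisfy an overlap condition
$\SC(\eta)$ and
\begin{equation}\label{eq:zeta}
  \zeta-1+(1-1/d)\,\zeta f(\zeta^{\eta-1}/q)=0.
\end{equation}
Both conclusions can fail; see Subsection~\ref{subs:counter}. The
statement therefore cannot be proved at full strength. Here is what we
prove instead, in the case of groups; the version for graphs is in
Subsection~\ref{subs:main}.

\begin{cor}\label{cor:main}
  With no assumption on overlaps, the following hold.
  \begin{enumerate}
  \item[(a)] If $\zeta\le1-f(t_*)$, then $G(t)\ge g_3(t)$ for
    $0\le t<1/(d\|M\|)$, and hence $\|M\|\ge1/(d\rho)$.
  \item[(b)] If in addition the Cayley graph is edge-transitive and the
    chosen relators have even length, then $G\succsim g_3$.
  \item[(c)] There is $\varepsilon_d>0$, depending only on $d$, such
    that if $f(t_*)\le\varepsilon_d$, then $\|M\|\ge1/(d\rho)$ for
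    every $\zeta\le1$; in particular for every positive root
    of~\eqref{eq:zeta}.
  \end{enumerate}
\end{cor}

This falls short of the assertion in~\cite{cactus} in two ways. The
constant $\zeta$ in (a) and (b) is in general smaller than the largest
root of~\eqref{eq:zeta}, and the coefficient-wise inequality is
obtained only in case~(b).

Part~(c) covers small cancellation groups with long relators. Indeed,
let the relators be closed under cyclic permutation, have length at
least $k_0$, and satisfy $\SC(\eta)$ with $\eta<1/2$. Those of length
$k$ are determined by their first $\lfloor\eta k\rfloor+1$ letters, so
$f(t_*)\le d\sum_{k\ge k_0}q^{(\eta-1/2)k}$, which is small for large
$k_0$.

\subsection{Surface groups}
For the operator $M_g$ of the genus $g$ surface group, on its standard
generators, Section~\ref{sec:comp} gives
\[\|M_2\|\ge0.662422,\qquad\|M_3\|\ge0.552773.\]
This confirms the values $0.662418$ and $0.552773$ stated
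in~\cite{cactus}. Methods based on cone types are more precise here:
$0.662772\le\|M_2\|\le0.662816$, by Gou\"ezel~\cite{gouezel} and
Nagnibeda~\cite{nagnibeda} respectively.

\subsection{The method, and earlier work}
The argument in~\cite{cactus} grafts relators on a freely trivial
``trunk''. Small cancellation is used to recover the pieces, and a
local lemma to count the permitted trunks. We instead cut \emph{every}
reduced circuit at its passages through its first edge, in either
direction. Such a cutting is automatically unique.

The ingredients are classical. Lemma~\ref{lem:cogrowth} is the cogrowth
formula~\cite{grigorchuk,northshield,counting}, and the series in
Lemma~\ref{lem:trunk} comes from~\cite{counting}. Lemma~\ref{lem:tails}
is an edge-by-edge form of a count of tails due to Chinta, Jorgenson
and Karlsson~\cite[Proposition~2.1]{cjk}, who follow
Serre~\cite{serre}. First-return decompositions are the usual way of
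computing Green functions of trees and free products~\cite{woess}. The
grafting used in part~(c) and in Section~\ref{sec:comp} is borrowed
from~\cite{cactus}. Lyons and Peres~\cite{lp} gave a short proof, by
non-backtracking paths, of Kesten's strict inequality for transitive
graphs; Ab\'ert, Glasner and Vir\'ag~\cite{agv} gave explicit bounds
for unimodular random graphs.

\section{Preliminaries: Circuits}
From now on $\gf$ is a connected, vertex-transitive graph of degree
$d\ge3$, with a base vertex $v$. Each oriented edge $e$ has a reverse
$\bar e\ne e$; loops and multiple edges are allowed. We call $\gf$
\emph{edge-transitive} if its automorphisms permute the pairs
$\{e,\bar e\}$ transitively.

A path $p=p_1\dots p_n$ is \emph{reduced} if $p_{i+1}\ne\bar p_i$ for
all $i$, and is a \emph{circuit} if it is closed. A non-empty reduced
circuit is \emph{prime} if its edges start at distinct vertices, and
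\emph{admissible} if $p_i\notin\{p_1,\bar p_1\}$ for all $i>1$. Prime
circuits are admissible.

The \emph{weight} of a set of paths is $\sum t^{|p|}$. We write $G$ for
the weight of all circuits at $v$, and $R$ for that of the reduced
ones, the empty circuit included. As before, $M$ is the operator of the
simple random walk. We define $\tau\in(0,t_*]$ by
$q\tau+1/\tau=d\|M\|$, and put
\[\kappa=\frac{rt}{1-qt^2}.\]

The overlap condition will only be needed for the counterexamples. A
set of prime circuits at $v$ satisfies $\SC(\eta)$ if it can be
translated to all vertices so that any two translated circuits of the
form $xy$ and $yx'$ have $x=x'$ or $|y|\le\eta\min\{|x|,|x'|\}$.

\subsection{Main result}\label{subs:main}
Let $\prim$ be a non-empty set of circuits at $v$, of weight $f=dc$.
The basic estimate is the following.

\begin{thm}\label{thm:basic}
  If the circuits in $\prim$ are admissible, then
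  \begin{equation}\label{eq:basic}
    c(t)\big(1-c(t)\big)\le\Big(\frac{1-qt^2}{2rt}\Big)^2
  \end{equation}
  for every $t\in(0,t_*)$ with $R(t)<\infty$, in particular for every
  $t\in(0,\tau)$. Consequently
  \[\|M\|\ge\frac2d\sqrt{d-1+(d-2)^2\,c(\tau)\big(1-c(\tau)\big)}.\]
\end{thm}

\begin{thm}\label{thm:main}
  Let the circuits in $\prim$ be prime, let $0<\zeta\le1$, and define
  $g_3$ by~\eqref{eq:star}. Then statements {\rm(a)}, {\rm(b)} and
  {\rm(c)} of Corollary~\ref{cor:main} hold, with $\gf$ in place of the
  Cayley graph and $\prim$ in place of the relators.
\end{thm}

\section{Four Formulas: Trees, Tails and Returns}
\subsection{Trees}
\begin{lem}\label{lem:cogrowth}
  We have $G(t)=h(t)R(\phi(t))$, and $R$ converges on $[0,\tau)$.
\end{lem}
\begin{proof}
  In the $d$-regular tree, the paths from a vertex that stop on first
  reaching a given neighbour have weight $\phi=t+qt\phi^2$. The
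  circuits at a vertex have weight $1/(1-dt\phi)=h$, so the paths
  between vertices at distance $n$ have weight $h\phi^n$. Now lift the
  circuits of $\gf$ to the tree: the lifts of $v$ at distance $n$ from
  a fixed lift correspond to the reduced circuits of length $n$.
  Finally, $\phi$ is inverse to $t\mapsto1/(qt+1/t)$, so it maps
  $[0,1/(d\|M\|))$ onto $[0,\tau)$.
\end{proof}

Since $h,\phi\succsim0$, comparing $G$ with $g_3$ reduces to comparing
$R$ with $g_2$. We use $g_2$ in the following recursive form.

\begin{lem}\label{lem:trunk}
  We have
  \begin{equation}\label{eq:Y}
    g_2=1+\frac{dY}{1-(q+u)Y},\qquad\text{where}\quad
    Y=T^2\Big(u+\frac{qY}{1-(r+u)Y}\Big).
  \end{equation}
  In particular the coefficients of $Y$, $g_2$ and $g_3$ are
  non-negative, and non-decreasing in $\zeta$.
\end{lem}
\begin{proof}
  Put $w=(1-u)T=\zeta t$ and $F=\phi(Z)$. Then~\eqref{eq:star} reads
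  \begin{equation}\label{eq:Z}
    \frac1F+qF=\frac1Z=\frac{1-w^2}T+dw,\qquad
    g_2=\frac{(1-w^2)F}{T(1-F^2)}.
  \end{equation}
  Set $Y=T(F-w)/(1-wF)$. The first relation gives $1-(r+u)Y=T/F$.
  Hence $uT^2+qTFY=T(F-w)+wFY=Y$, which is the recursion. Moreover
  \[1+(1-u)Y=\frac{1-w^2}{1-wF},\qquad
    1-(q+u)Y=\frac{T(1-F^2)}{F(1-wF)},\]
  and the quotient of these two expressions is $g_2$.
\end{proof}

\subsection{Tails and returns}
Let $tL_e$ be the weight of the reduced circuits that begin with the
edge $e$ and end with $\bar e$. Let $C_e$ be the weight of the other
reduced circuits that begin with $e$. Write $C$ and $L$ for the
averages of $C_e$ and $L_e$ over the $d$ edges leaving $v$, so that
\[R=1+d(C+tL).\]
It is convenient to give a path of $n+1$ edges the \emph{shifted
  weight} $t^n$. The reduced paths with first edge $e$ then have
shifted weight $1+C_e$ if their last edge is $e$, and $L_e$ if it is
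$\bar e$. Reversing paths shows $C_{\bar e}=C_e$.

\begin{lem}\label{lem:tails}
  We have $L_{\bar e}=L_e$, \ $(1+t^2)L_e=t(R-1-2C_e)$, and
  $L=\kappa C$.
\end{lem}
\begin{proof}
  A path $ey\bar e$ is reduced exactly when $y$ is a non-empty reduced
  circuit at the end of $e$ that neither begins with $\bar e$ nor ends
  with $e$. By transitivity, the non-empty reduced circuits at that
  vertex have weight $R-1$. Those beginning with $\bar e$ have weight
  $C_e+tL_{\bar e}$. By reversal, the remaining ones that end with $e$
  have weight $C_e$. Thus
  \[L_e=t(R-1-2C_e-tL_{\bar e}).\]
  Subtracting the same equation for $\bar e$ gives
  $(1-t^2)(L_e-L_{\bar e})=0$, whence the first two claims. Averaging
  gives $L=rtC+qt^2L$.
\end{proof}

Among the reduced paths with at least two edges that begin with $e$ and
have no interior edge in $\{e,\bar e\}$, let $a_e$ and $b_e$ be the
shifted weights of those ending with $e$ and with $\bar e$
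respectively. If $p$ is admissible, then $pp_1$ is counted by
$a_{p_1}$. So for admissible $\prim$, the average $a$ of the $a_e$ at
$v$ satisfies $a\succsim c$.

\begin{lem}\label{lem:returns}
  We have $1+C_e\pm L_e=1/(1-a_e\mp b_e)$.
\end{lem}
\begin{proof}
  Cut a reduced path at every occurrence of $e$ or $\bar e$. Shifted
  weights multiply, so
  \[\begin{pmatrix}1+C_e&L_e\\L_e&1+C_e\end{pmatrix}
    =\sum_{n\ge0}\begin{pmatrix}a_e&b_e\\
      b_{\bar e}&a_{\bar e}\end{pmatrix}^n
    =\begin{pmatrix}1-a_e&-b_e\\
      -b_{\bar e}&1-a_{\bar e}\end{pmatrix}^{-1}.\]
  The vectors $(1,\pm1)$ are eigenvectors of the left-hand side, hence
  of its inverse.
\end{proof}

\section{Main Result: Proofs}
\begin{proof}[Proof of Theorem~\ref{thm:basic}]
  Fix $t\in(0,t_*)$ with $R(t)<\infty$. Then
  $\sum_n(a_e+b_e)^n=1+C_e+L_e$ is finite, so $a_e+b_e<1$. In
  particular $c<1$, and all the numbers $1+C_e\pm L_e$ are positive.
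  Put $m=L/(1+C)\in(0,1)$; by Lemma~\ref{lem:tails},
  $1/(1+C)=1-m/\kappa$. Lemma~\ref{lem:returns} and the convexity of
  $1/x$ give
  \begin{align*}
    2(1-c)\ge2(1-a)
    &=\frac1d\sum_e\Big(\frac1{1+C_e+L_e}+\frac1{1+C_e-L_e}\Big)\\
    &\ge\frac1{1+C+L}+\frac1{1+C-L}=\frac{2(1-m/\kappa)}{1-m^2}.
  \end{align*}
  This rearranges to
  \begin{equation}\label{eq:m}
    m\ge\kappa\big(c+(1-c)m^2\big).
  \end{equation}
  The right-hand side is at least $2\kappa m\sqrt{c(1-c)}$, which
  proves~\eqref{eq:basic}. Rewrite~\eqref{eq:basic} as
  $(qt+1/t)^2\ge4q+4r^2c(1-c)$ and let $t$ increase to $\tau$ to obtain
  the last assertion.
\end{proof}

\subsection{Comparison with the cactus series}
Parts (a) and (b) are proved together. The symbol $\preceq$ denotes
either the order of real numbers, at a fixed $t\in(0,\tau)$, or the
order $\precsim$; in the second case $f$ is assumed even. If
$\psi\succsim0$ satisfies $\psi(t_*)\le1$, and is even in the second
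case, then
\begin{equation}\label{eq:psi}
  \kappa(1-\psi)\succeq0.
\end{equation}
This is clear for numbers. For series, the coefficient of $t^{2n+1}$ is
$rq^n(1-\sum_{j\le n}\psi_{2j}q^{-j})$.

\begin{lem}\label{lem:compare}
  Assume $\zeta\le1-f(t_*)$. If some $\ell\succeq0$ satisfies
  \begin{equation}\label{eq:l}
    \ell=\kappa\big(c(1-c)+\ell^2\big),\qquad
    L\succeq\ell(1+C),\qquad C\succeq\ell L,
  \end{equation}
  then $g_2\preceq R$.
\end{lem}
\begin{proof}
  Put $\xi=\zeta/(1-qc)$ and $Y=t(1-c)\mu$. Since $r+u=r/(1-c)$, the
  recursion~\eqref{eq:Y} becomes $\mu=\Psi(\mu)$, where
  \[\Psi(x)=\xi^2rtc+\xi^2(1-c)^2\frac{qt^2x}{1-rtx}.\]
  Both $\xi$ and $\xi(1-c)$ have non-negative coefficients, so $\Psi$
  is monotone and $\mu$ is the increasing limit of the iterates
  $\Psi^n(0)$. The equation for $\ell$ can be written
  \[\ell=\frac{rtc(1-c)+qt^2\ell}{1-rt\ell}
        =\frac{\kappa c(1-c)}{1-\kappa\ell};\]
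  in the numerical case this shows that both denominators are positive.
  Multiplying the two terms of $\Psi(\ell)$ by $(1-rt\ell)^{-1}$ and
  $(1-c)^{-3}$ respectively, we get
  \[\Psi(\ell)\preceq\frac{\xi^2\ell}{1-c}
    =\ell-\frac c{1-\kappa\ell}\,\kappa(1-c-\xi^2)\preceq\ell.\]
  The last step is~\eqref{eq:psi} for $\psi=c+\xi^2$; it applies
  because at $t_*$ we have $\xi\le(1-dc)/(1-qc)\le1-c$. Therefore
  $\mu\preceq\ell$.

  Now let $W=C+tL$. From~\eqref{eq:l} and $L=rtC+qt^2L$ we get
  \[W\succeq\ell L+t\ell(1+C)=t\ell+qt\ell\,W.\]
  Iterating this inequality, and using $Y\preceq t\mu\preceq t\ell$,
  \[\frac{R-1}d=W\succeq\frac{t\ell}{1-qt\ell}
    \succeq\frac Y{1-Y-rt\mu}=\frac{g_2-1}d.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
  Fix $t\in(0,\tau)$. By~\eqref{eq:m}, the number $x=(1-c)m$ satisfies
  $x\ge\kappa(c(1-c)+x^2)$. So the equation in~\eqref{eq:l} has a root
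  $\ell\in(0,m]$. The two inequalities in~\eqref{eq:l} say $\ell\le m$
  and $\kappa\ell\le1$, and both hold. Apply Lemmas~\ref{lem:compare}
  and~\ref{lem:cogrowth}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
  Here $C_e,L_e,a_e,b_e$ do not depend on $e$. By
  Lemma~\ref{lem:returns},
  \[m=\frac L{1+C}=\frac b{1-a}\succsim0,\qquad C=\frac a{1-a}+mL.\]
  Define a series $B$ by $B=\kappa(1-c)+\kappa cB^2$; then
  $B\succsim0$ by~\eqref{eq:psi}. The series $\ell=cB$ solves the
  equation in~\eqref{eq:l}, and $\nu=\ell/(1-c)$ satisfies
  $B(1-\kappa\nu)=\kappa-\nu$. With $\Delta=L-\nu(1+C)$, the formula
  for $C$ becomes
  \[(1-\kappa\nu)C=C-\nu L=\frac a{1-a}+m\Delta.\]
  Multiplying by $B$ turns the left-hand side into $\Delta+\nu$, so
  \[\Delta=\frac B{1-Bm}\Big(\frac a{1-a}-\frac c{1-c}\Big)\succsim0.\]
  Hence $L\succsim\nu(1+C)$ and $C\succsim\nu L$. As
  $\nu\succsim\ell$, Lemmas~\ref{lem:compare} and~\ref{lem:cogrowth}
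  conclude the proof.
\end{proof}

\subsection{Sparse families}
When $c$ is small, \eqref{eq:basic} and the cactus bound agree to first
order. We make up the difference by enlarging $\prim$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
  By Lemma~\ref{lem:trunk} we may take $\zeta=1$. Then~\eqref{eq:Z}
  gives $1/Z=qt+1/t-u(1/t-t)$. Let $t_0\in(0,t_*)$ be the first point
  where $1/Z=2\sqrt q$, that is, where
  \[(1-\sqrt q\,t)^2=u(1-t^2).\]
  The function $g_2$ is analytic along $[0,t_0)$ and has non-negative
  coefficients, so it converges there by Pringsheim's theorem. By
  Lemma~\ref{lem:cogrowth} it suffices to show $R(t_0)=\infty$.

  Suppose not. Evaluate all series at $t=t_0$, and put
  $\sigma=\sqrt c\le\sqrt{\varepsilon_d}$. Constants below depend only
  on $d$, and $\varepsilon_d$ is taken small enough. We have
  $t=t_*-O(\sigma)$, so for some constant $K>0$
  \begin{equation}\label{eq:K}
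    \kappa^{-2}=\frac c{1-c}\cdot\frac{(1-t^2)(1+\sqrt q\,t)^2}{rt^2}
    \le4c(1+K\sigma).
  \end{equation}
  Since $m<1$, \eqref{eq:m} gives $m\le1/\kappa$. Hence
  $C=O(\sigma^2)$, $L=O(\sigma)$ and $R-1=O(\sigma)$. On the other
  hand $L\ge\kappa c\ge\sigma/3$, and $L_e=L+O(\sigma^2)$ by
  Lemma~\ref{lem:tails}. So $tL_e\ge\sigma/(4\sqrt q)$ for every edge
  $e$.

  Fix an integer $J>4\sqrt q\,K$. If $\varepsilon_d<t_*^J$, every
  $p\in\prim$ is longer than $J$. Let $x_0,x_1,\dots$ be the vertices
  of $p$, and let $1\le i\le J$. Choose an edge
  $e\notin\{\bar p_i,p_{i+1}\}$ leaving $x_i$. Insert in $p$, at $x_i$,
  a reduced circuit $y=e\cdots\bar e$ that avoids $x_0,\dots,x_{i-1}$.
  The result is admissible and not prime. It determines $(p,i,y)$,
  because $x_i$ is its first vertex after $x_0$ to be visited again,
  and $y$ ends at the last visit to $x_i$.

  We bound the weight lost by avoiding a vertex $x_j$, $j<i$. A circuit
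  $e\cdots\bar e$ through $x_j$ splits into two reduced paths from
  $x_i$ to $x_j$ beginning with $e$, the second traversed backwards.
  Appending $p_{j+1}\cdots p_i$ and reducing maps such paths
  injectively to non-empty reduced circuits at $x_i$, and adds at most
  $J$ to their length. So the loss is at most
  $(t^{-J}(R-1))^2=O(\sigma^2)$.

  Together with $\prim$, the new circuits form an admissible set of
  weight $dc'$, with
  \[c\Big(1+\frac J{4\sqrt q}\,\sigma-O(\sigma^2)\Big)\le c'\le C
    =O(\sigma^2).\]
  For small $\sigma$, this and~\eqref{eq:K} give
  $4c'(1-c')>\kappa^{-2}$, contradicting Theorem~\ref{thm:basic}.
\end{proof}

\section{Computations: Surfaces and Counterexamples}\label{sec:comp}
If~\eqref{eq:basic} fails at some $t<t_*$, then $t\ge\tau$, and so
$\|M\|\ge(qt+1/t)/d$. We apply this to the tiling of the hyperbolic
plane by regular $4g$-gons meeting $4g$ at a vertex. Its $1$-skeleton
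is the Cayley graph of the surface group, and has girth $4g$.

For $g=3$, the boundaries of the faces at $v$ give $c=2t^{12}$. At
$t=0.3006$ the left side of~\eqref{eq:basic} exceeds
$1.08\cdot10^{-6}$, and the right side is below $1.01\cdot10^{-6}$.
Thus $\|M_3\|\ge0.552773$.

For $g=2$ we take the $16$ octagonal circuits $p$ at $v$, and two kinds
of admissible circuits derived from each. The first kind replaces one
of $p_2,\dots,p_8$ by the other seven sides of the adjacent face. These
circuits are distinct, since each determines the two faces it encloses.

The second kind inserts a circuit $so\bar s$ after $p_i$, for
$1\le i\le8$. Here $s$ is a reduced path of length $j\le3$ whose first
edge, if any, is off $p$; by the girth, it does not return to $p$. The
circuit $o$ bounds a face not containing $p_1$, chosen so that the
result is reduced. At most three of the eight faces at the end of $s$
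are excluded, so we can pick $10$ circuits $o$ for each $s$.

Given $i$, such a circuit determines $p$, $s$ and $o$. Suppose that it
arises from both $(p,i)$ and $(p',i')$, with $i<i'$. If
$(i,i')\ne(1,8)$, then $p$ and $p'$ share two edges and so are equal;
but then the two circuits differ at their $(i+1)$st edge. If
$(i,i')=(1,8)$, then $o$ contains $p'_7p'_8$, so its face contains
$p_1$, which was excluded. We may therefore take
\[c=2t^8\big(1+7t^6+80t^8+480t^{10}(1+7t^2+49t^4)\big).\]
At $t=0.3579$ the left side of~\eqref{eq:basic} exceeds
$5.81\cdot10^{-4}$, and the right side is below $5.80\cdot10^{-4}$.
Thus $\|M_2\|\ge0.662422$.

\subsection{Counterexamples}\label{subs:counter}
Since $\|M\|\le1$ and $g_3\succsim0$, either conclusion of the theorem
in~\cite{cactus} implies $\rho\ge1/d$. As $\phi(1/d)=1/q$, the series
$g_2$, and with it $Y$, must then converge on $[0,1/q)$. The quadratic
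equation~\eqref{eq:Y} for $Y$ has discriminant $T^2(Z^{-2}-4q)$, and
$Y$ is real. So either conclusion forces
\begin{equation}\label{eq:nec}
  Z^{-2}\ge4q\qquad\text{for }0<t<1/q.
\end{equation}

First take the tetrahedron, which is the Cayley graph of
$(\mathbb Z/2)^2$ on its three involutions. The six oriented triangles
at $v$ have weight $f=6t^3$, and satisfy $\SC(\eta)$ for $\eta\ge1/2$.
For $\eta=1$ the root of~\eqref{eq:zeta} is $\zeta=2/3$. At $t=1/2$ we
find $T=1/2$, $u=1/3$ and $Z^{-2}=625/81<8$. By continuity
\eqref{eq:nec} fails, and it also fails for $\eta$ slightly below $1$.

Next take one vertex with two loops, so that $d=4$. The four circuits
of length one have weight $f=4t$, and satisfy $\SC(\eta)$ for every
$\eta>0$. Equation~\eqref{eq:zeta} reads $\zeta+\zeta^\eta=1$, and has
a root in $(0,1)$. As $t$ increases to $1/3$ we have $T\to\infty$, so
$1/Z\to4\zeta/3<2\sqrt3$ by~\eqref{eq:Z}. Here~\eqref{eq:nec} fails for
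\emph{every} $\zeta\in(0,1]$, however small $\eta$ is.

One gap in the argument of~\cite{cactus} is easy to locate. If $ep$ and
its rotation $pe$ are both available for grafting, then the path $epe$
is produced twice: by inserting $ep$ before the trunk edge $e$, and by
inserting $pe$ after it. Condition $\SC(\eta)$ exempts exactly this
overlap. We do not know whether $G\succsim g_3$ holds with the root
of~\eqref{eq:zeta} for graphs without loops or multiple edges, when
$\eta$ is small.

\begin{thebibliography}{99}
\bibitem{agv} M. Ab\'ert, Y. Glasner and B. Vir\'ag, \emph{The
    measurable Kesten theorem}, Ann. Probab. \textbf{44} (2016),
  1601--1646.
\bibitem{counting} L. Bartholdi, \emph{Counting paths in graphs},
  Enseign. Math. \textbf{45} (1999), 83--131.
\bibitem{cactus} L. Bartholdi, \emph{Cactus trees and lower bounds on
    the spectral radius of vertex-transitive graphs}, Random walks and
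  geometry, de Gruyter, 2004, 349--361. Statements are quoted from
  arXiv:math/0112108.
\bibitem{cjk} G. Chinta, J. Jorgenson and A. Karlsson, \emph{Heat
    kernels on regular graphs and generalized Ihara zeta function
    formulas}, arXiv:1302.4644.
\bibitem{gouezel} S. Gou\"ezel, \emph{A numerical lower bound for the
    spectral radius of random walks on surface groups},
  arXiv:1310.4265.
\bibitem{grigorchuk} R. I. Grigorchuk, \emph{Symmetrical random walks
    on discrete groups}, Multicomponent random systems, Dekker, 1980,
  285--325.
\bibitem{kesten} H. Kesten, \emph{Symmetric random walks on groups},
  Trans. Amer. Math. Soc. \textbf{92} (1959), 336--354.
\bibitem{lp} R. Lyons and Y. Peres, \emph{Cycle density in infinite
    Ramanujan graphs}, Ann. Probab. \textbf{43} (2015), 3337--3358.
\bibitem{nagnibeda} T. Nagnibeda, \emph{An upper bound for the spectral
    radius of a random walk on surface groups}, Zap. Nauchn. Sem. POMI
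  \textbf{240} (1997), 154--165.
\bibitem{northshield} S. Northshield, \emph{Cogrowth of regular
    graphs}, Proc. Amer. Math. Soc. \textbf{116} (1992), 203--205.
\bibitem{paschke} W. L. Paschke, \emph{Lower bound for the norm of a
    vertex-transitive graph}, Math. Z. \textbf{213} (1993), 225--239.
\bibitem{serre} J.-P. Serre, \emph{R\'epartition asymptotique des
    valeurs propres de l'op\'erateur de Hecke $T_p$}, J. Amer. Math.
  Soc. \textbf{10} (1997), 75--102.
\bibitem{woess} W. Woess, \emph{Random walks on infinite graphs and
    groups}, Cambridge University Press, 2000.
\end{thebibliography}
\end{document}
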